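# Which priors give a consistent posterior for the variance in the Gaussian sequence model with partially known means?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finocchio and Schmidt-Hieber proved that every i.i.d. prior on the unknown means gives an inconsistent posterior for the variance, provided the true variance is large enough. They also showed that a hierarchical Gaussian prior restores consistency. We prove inconsistency at *every* variance for *every* exchangeable prior whose de Finetti support is not closed under Gaussian convolution. We then give a necessary and sufficient condition for consistency. In particular, the Gaussian is the only location–scale family that a hyperprior can make consistent. We also characterize uniform consistency for priors with arbitrary dependence, and give a lower bound of optimal order for the worst-case bias of i.i.d. priors.

## 1. Setting and previous results

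Fix $0<\alpha<1$ and put $n_1=\lfloor\alpha n\rfloor$, $k=n-n_1$ and $\rho=\alpha/(1-\alpha)$. We observe independent vectors
$$Y\sim N(0,tI_{n_1}),\qquad Z\sim N(\mu,tI_k).$$
The variance $t>0$ is the parameter of interest, and the means $\mu$ are deterministic. For $\alpha=1/2$ this is the Neyman–Scott problem.

Let $\phi_s$ be the density of $N(0,sI)$ in the relevant dimension. For a measure $G$, write $G_s=G*N(0,sI)$, identified with its density when $s>0$. For $x\in\mathbb R^k$, put $|x|^2=\|x\|^2/k$. Kullback–Leibler divergence is denoted by $K$.

The prior $\Gamma$ on the variance is any probability measure with support $(0,\infty)$. Independently, the means have a proper prior $\Pi_k$ on $\mathbb R^k$. With $m_s=(\Pi_k)_s$, the posterior of the variance is
$$\Gamma_n(ds)\propto \phi_s(Y)\,m_s(Z)\,\Gamma(ds).$$
We use the following terms.

- The posterior is *consistent* if $\Gamma_n(|s-t|>\varepsilon)\to0$ in probability for every $\varepsilon>0$.
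- A set $B$ is *negligible* if $P(\Gamma_n(B)\le e^{-cn})\to1$ for some $c>0$.
- The posterior *avoids* $t$ if some neighbourhood of $t$ is negligible.

**Previous results.** To my knowledge, the best results on this question are those of Finocchio and Schmidt-Hieber [4].

- Let the prior on the means be i.i.d., and let $\Gamma$ have a positive $C^1$ density. Then for all *sufficiently large* $t$ there is a constant mean sequence with $E\,\Gamma_n([t/2,3t/2])\to0$ [4, Theorem 4.2].
- Let the means be i.i.d. $N(0,\theta^2)$ given $\theta^2$, and let the variance and $\theta^2$ have positive, uniformly continuous prior densities. Then the posterior is consistent for bounded means and has an explicit limit shape [4, Theorem 5.2 and Corollary 5.3].

They also give a heuristic suggesting that the gain comes from mixing over i.i.d. priors.

Related work concerns different regimes. Kiefer and Wolfowitz [7] and Franssen, Nguyen and van der Vaart [5] prove consistency in well-specified mixture models with random nuisance parameters. Ignatiadis and Kankanala [6] treat deterministic means under Dirichlet process priors, with known variance. Arellano and Bonhomme [1] characterize bias-reducing priors when the number of observations per nuisance parameter grows.

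## 2. New results

### Exchangeable priors

An infinitely exchangeable prior has the form $\Pi_k=\int G^{\otimes k}\Lambda(dG)$. Let $S$ be the support of $\Lambda$ in the weak topology. Call $S$ *heat-closed* if $G_\tau\in S$ for all $G\in S$ and $\tau>0$. Let $\mathcal P_2$ be the set of laws on $\mathbb R$ with finite second moment.

**Theorem 1.** Let $\Lambda$ be arbitrary.

**(a)** If $S$ is not heat-closed, then for every $t>0$ there is a periodic mean sequence at which the posterior avoids $t$.

**(b)** The following are equivalent.

1. The posterior is consistent for every $t$ and every periodic mean sequence.
2. For all $t$ and $M$, it is consistent uniformly over $\mu\in[-M,M]^k$.
3. For all $F\in\mathcal P_2$ and $s,t>0$,
$$\inf_{G\in S}K(F_t\|G_t)\le\inf_{G\in S}K(F_t\|G_s).\tag{1}$$

**(c)** If these conditions hold and $G\in S$ has finite variance and mean $a$, then $S$ contains $N(a,v)$ for every $v\ge0$.

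A singleton is never heat-closed, so (a) covers all i.i.d. priors at all variances. Criterion (1) involves neither $\alpha$ nor $\Gamma$. It holds trivially if $S$ consists of all laws. Part (c) says that a consistent prior must have the Gaussian family of [4], up to a shift, in its support, as soon as that support contains one law of finite variance.

**Corollary 2.** Let $\mu_i=a+\theta W_i$, where the $W_i$ are i.i.d. with law $\nu$, and $(a,\theta)$ independently has any prior $H$ on $\mathbb R\times[0,\infty)$.

**(a)** If $\nu$ is not a nondegenerate normal law, the conclusion of Theorem 1(a) holds.

**(b)** If $\nu=N(0,1)$, the conditions of Theorem 1(b) hold if and only if $\operatorname{supp}H=A\times[0,\infty)$ for some $A\subset\mathbb R$.

**(c)** The conclusion of Theorem 1(a) also holds for spike-and-slab laws $G=(1-w)\delta_0+w\,\mathrm{Law}(\theta W)$, with $W$ atomless and any prior on $(w,\theta)\in(0,1)\times(0,\infty)$.

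Thus no hyperprior on location and scale repairs the Laplace, Student, Cauchy or horseshoe prior. Mixing alone does not explain the positive result of [4].

### Arbitrary dependence

Now assume only that, for some $R,C_0<\infty$ and all $k$,
$$\Pi_k(|\mu|\le R)\ge e^{-C_0k}.\tag{A}$$
Every infinitely exchangeable prior satisfies (A), since $\Pi_k([-R,R]^k)\ge\Pi_1([-R,R])^k$ by Jensen's inequality. Call the posterior *ball-consistent at $t$* if, for every $M$, it is consistent uniformly over $|\mu|\le M$.

**Theorem 3.** Assume (A).

**(a)** The posterior is ball-consistent at every $t$ if and only if, for all $s,t,M>0$,
$$\limsup_{k\to\infty}\ \sup_{|\mu|\le M}\ \frac1k\,E_{\mu,t}\log\frac{m_s(Z)}{m_t(Z)}\le0.\tag{2}$$
In particular, this property does not depend on $\alpha\in(0,1)$.

**(b)** If the posterior is ball-consistent at even one $t$, then for every $L$,
$$\Pi_k\big(\#\{i:|\mu_i|>L\}\ge k/2\big)\ \ge\ e^{-o(k)}\,\Pi_k(|\mu|\le R).$$

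The Gaussian hierarchy of [4] satisfies (2), by Corollary 2(b) and rotation invariance. On the other hand, (b) rules out all independent priors whose marginals form a tight family, even if the marginals depend on $i$ and $k$. For these the left side is at most $2^k\varepsilon_L^{k/2}$, where $\varepsilon_L\to0$ as $L\to\infty$.

### The size of the bias for i.i.d. priors

**Theorem 4.** Let $\Pi_k=\nu^{\otimes k}$ and $Q=\sup_x\nu([x,x+\sqrt t\,])$. In (a)–(c) the true means are constant, $\mu_i\equiv a$.

**(a)** For every $t$, the posterior avoids $t$ for all $a$ outside a set with no accumulation point in $\mathbb R$.

**(b)** For every $t$ there is an $a$ at which $\{s:|s/t-1|\le(1-\alpha)Q^2/20\}$ is negligible.

**(c)** For every $B>1$ and all sufficiently large $t$, there is an $a$ at which $[t/B,Bt]$ is negligible.

**(d)** The order $Q^2$ in (b) is optimal. For every $t$ there are priors $\nu$ with arbitrarily small $Q$ for which $\{s:|s/t-1|>C_\alpha Q^2\}$ is negligible at every mean sequence. Here $C_\alpha$ depends only on $\alpha$.

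Part (c) with $B=2$ recovers [4, Theorem 4.2]. Theorems 1(a), 3(b) and 4(a)–(c) also hold for $\alpha=0$, with the same proofs. We do not study limit shapes.

## 3. Reduction to expected log-likelihoods

Put
$$\kappa(t,s)=K\big(N(0,t)\,\|\,N(0,s)\big)=\tfrac12\Big(\frac ts-1-\log\frac ts\Big)\le\frac{(t-s)^2}{2ts}.\tag{3}$$
The main idea is as follows. Gaussian noise can be moved between the errors and the means of $Z$, and $Y$ penalizes a variance error $h$ only by $O(h^2)$. A shift of size $\tau$ made in $N$ equal steps therefore costs only $O(1/N)$. This resembles the tangency argument in Nagumo's invariance theorem for differential equations.

Throughout, (A) holds and $\xi$ denotes a standard Gaussian vector. Set $\ell_s(z)=k^{-1}\log m_s(z)$. Let $\langle\cdot\rangle$ be expectation in $x$ under $\phi_s(z-x)\Pi_k(dx)/m_s(z)$. "With high probability" means with probability tending to one.

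**Lemma 5.** For $s$ in a compact subset of $(0,\infty)$ there is a constant $C$, independent of $k$, such that
$$\langle|z-x|^4\rangle\le C(1+|z|^4),\qquad |\ell_s(z)|+|\partial_s\ell_s(z)|\le C(1+|z|^2),$$
$$|\ell_s(z)-\ell_s(z')|\le C(1+|z|+|z'|)\,|z-z'|,\qquad \operatorname{Var}\ell_s(Z)\le \frac{Ct(1+|\mu|^2+t)}{k}.$$

*Proof.* Write $\ell_s(z)=-\frac12\log(2\pi s)-w$, where $e^{-kw}=\int e^{-k|z-x|^2/(2s)}\Pi_k(dx)$. By (A),
$$0\le w\le C_0+(|z|+R)^2/(2s).$$
Under $\langle\cdot\rangle$, the event $|z-x|^2>2s(w+r)$ has probability at most $e^{-kr}\le e^{-r}$. This gives the moment bound and the bound on $\ell_s$. Differentiation gives
$$\partial_s\ell_s(z)=\frac{\langle|z-x|^2\rangle-s}{2s^2},\qquad \nabla\ell_s(z)=\frac{\langle x-z\rangle}{ks}.\tag{4}$$
The first identity is as in [4, Proposition 3.1], and it bounds $\partial_s\ell_s$. The second gives $\|\nabla\ell_s(z)\|\le Ck^{-1/2}(1+|z|)$. The last two claims follow from the mean value theorem and the Gaussian Poincaré inequality $\operatorname{Var}f(Z)\le tE\|\nabla f(Z)\|^2$. ∎

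**Lemma 6.** Let $n\to\infty$ along any subsequence, with true means that may depend on $n$ and satisfy $\sup_n|\mu|<\infty$. Put $d_n(s)=E[\ell_s(Z)-\ell_t(Z)]$.

**(a)** If $\liminf d_n(s)>\rho\kappa(t,s)$ for some $s$, the posterior avoids $t$.

**(b)** If $\limsup d_n(s)\le0$ for all $s$, the posterior is consistent.

*Proof.* We have $\Gamma_n(ds)\propto e^{kL_n(s)}\Gamma(ds)$, where
$$L_n(s)=\frac{n_1}{2k}\log\frac ts+\frac{\|Y\|^2}{2k}\Big(\frac1t-\frac1s\Big)+\ell_s(Z)-\ell_t(Z).\tag{5}$$
By Lemma 5, $L_n(s)=d_n(s)-\rho\kappa(t,s)+o_P(1)$ for each fixed $s$. On each compact interval, $L_n$ is Lipschitz with a fixed constant, with high probability. Also $L_n(t)=0$.

(a) There are $\delta,\varepsilon>0$ such that, with high probability, $L_n\le\delta$ on $[t-\varepsilon,t+\varepsilon]$ and $L_n\ge2\delta$ on $[s-\varepsilon,s+\varepsilon]$. The first interval then has posterior mass at most $e^{-k\delta}/\Gamma([s-\varepsilon,s+\varepsilon])$.

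(b) Since $\ell_s\le-\frac12\log(2\pi s)$, with high probability
$$L_n(s)\le C-\frac n{2k}\log s-\frac{\rho t}{4s}\qquad\text{for all }s>0.$$
This is at most $-1$ outside a fixed compact interval. On that interval, a finite net and the Lipschitz bound give $L_n\le-\rho\kappa(t,\cdot)+o_P(1)$ uniformly.

So for each $\varepsilon>0$ there is $\delta>0$ such that, with high probability, $L_n\le-2\delta$ on $\{|s-t|>\varepsilon\}$ and $L_n\ge-\delta$ on a fixed neighbourhood of $t$. Hence $\{|s-t|>\varepsilon\}$ is negligible. ∎

## 4. Exchangeable priors

Give $\mathcal P_2$ the topology of weak convergence together with convergence of second moments. Define
$$\Psi(P,s)=\sup_{G\in S}\int\log G_s\,dP.$$
The next lemma combines the compactification of Kiefer and Wolfowitz [7] with Berk's approach to misspecified posteriors [2].

**Lemma 7.** The function $\Psi(\cdot,s)$ is finite and continuous on $\mathcal P_2$. If the empirical laws $P_k$ of vectors $z^{(k)}\in\mathbb R^k$ converge to $P$ in $\mathcal P_2$, then $\ell_s(z^{(k)})\to\Psi(P,s)$.

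*Proof.* Let $\mathcal Q$ be the compact metrizable space of sub-probability measures with the vague topology. We claim that $J(G,P)=\int\log G_s\,dP$ is continuous from $\mathcal Q\times\mathcal P_2$ to $[-\infty,\infty)$.

Let $(G^j,P^j)\to(G,P)$. Then $G^j_s\to G_s$ pointwise. The convergence is locally uniform because these functions are equi-Lipschitz.

- If $G\ne0$, some bounded interval has $G^j$-mass bounded below for large $j$. Hence $|\log G^j_s(z)|\le C(1+z^2)$. Convergence of $J$ follows from uniform integrability of $z^2$ under the $P^j$.
- If $G=0$, the functions $\log G^j_s$ are uniformly bounded above and tend to $-\infty$ locally uniformly. Tightness of the $P^j$ gives $J(G^j,P^j)\to-\infty$.

This proves the claim. So $\Psi(P,s)$ is the maximum of $J(\cdot,P)$ over the compact closure of $S$ in $\mathcal Q$, and is therefore finite and continuous.

Next,
$$e^{k\ell_s(z^{(k)})}=\int e^{kJ(G,P_k)}\Lambda(dG),$$
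so $\ell_s(z^{(k)})\le\Psi(P_k,s)\to\Psi(P,s)$. For $c<\Psi(P,s)$, the open set $\{G:J(G,P)>c\}$ meets $S$ and so has positive $\Lambda$-measure. On this set $e^{k(J(G,P_k)-c)}\to\infty$. Fatou's lemma gives $\liminf\ell_s(z^{(k)})\ge c$. ∎

For $p=F_t$ with $F\in\mathcal P_2$, put
$$D(p,s)=\inf_{G\in S}K(p\|G_s)=\int p\log p-\Psi(p,s).$$
All terms are finite, since $|\log p(z)|\le C(1+z^2)$.

Suppose the true means lie in $[-M,M]$ and their empirical laws converge weakly to $F$, possibly along a subsequence. Chebyshev's inequality, applied to bounded continuous functions and to $z^2$, shows that the empirical law of $Z$ converges in probability to $F_t$ in $\mathcal P_2$. Lemma 7 and the variance bound in Lemma 5 then give
$$d_n(s)\to\Psi(F_t,s)-\Psi(F_t,t)=D(F_t,t)-D(F_t,s).\tag{6}$$

### Proof of Theorem 1(a)

Fix $t$, and suppose that the posterior avoids $t$ at no periodic sequence. We show that $S$ is heat-closed.

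By (6) and Lemma 6(a),
$$D(F_t,t)\le D(F_t,s)+\rho\kappa(t,s)\qquad\text{for all }s>0\tag{7}$$
whenever $F$ is the empirical law of a finite list. Such laws are dense in $\mathcal P_2$. By continuity of $\Psi$, (7) holds for all $F\in\mathcal P_2$.

Fix $F\in\mathcal P_2$ and let $e(\tau)=D(F_{t+\tau},t)$. Apply (7) to the law $F_{\tau+h}$ with $s=t+h$. Convolving both arguments with $N(0,h)$ does not increase $K$, so (3) gives
$$e(\tau+h)\le D(F_{t+\tau+h},t+h)+\frac{\rho h^2}{2t^2}\le e(\tau)+\frac{\rho h^2}{2t^2}.$$
Summing over $N$ equal steps gives $e(\tau)\le e(0)+\rho\tau^2/(2t^2N)$. Letting $N\to\infty$,
$$D(F_{t+\tau},t)\le D(F_t,t)\qquad(\tau\ge0).\tag{8}$$

Now take any $G\in S$, with no moment assumption, and fix $\tau>0$. Let $F^j$ be $G$ conditioned on $[-j,j]$. Since $F^j_t\le G_t/G([-j,j])$,
$$D(F^j_t,t)\le-\log G([-j,j])\to0.$$
By (8) there are $G^j\in S$ with $K(F^j_{t+\tau}\|G^j_t)\to0$. By Pinsker's inequality, the characteristic functions satisfy
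$$\widehat{G^j}(\omega)e^{-t\omega^2/2}-\widehat{F^j}(\omega)e^{-(t+\tau)\omega^2/2}\to0.$$
Hence $\widehat{G^j}(\omega)\to\widehat G(\omega)e^{-\tau\omega^2/2}$ for each $\omega$, so $G^j\to G_\tau$ weakly. As $S$ is closed, $G_\tau\in S$. ∎

### Proof of Theorem 1(b)

The implication 2 ⇒ 1 is immediate.

*1 ⇒ 3.* By the preceding proof, (7) holds at every variance and $S$ is heat-closed. Let $p=F_t$.

If $s>t$ and $G\in S$, then $G_s=(G_{s-t})_t$ with $G_{s-t}\in S$. Hence $D(p,t)\le D(p,s)$.

If $s<t$, note that $p=(F_{t-u})_u$ for every $u\in[s,t]$. So (7) at variance $u$ gives $D(p,u)\le D(p,u-h)+\rho\kappa(u,u-h)$. Summing over $N$ equal steps from $t$ down to $s$,
$$D(p,t)\le D(p,s)+\frac{\rho(t-s)^2}{2s^2N}.$$
Let $N\to\infty$.

*3 ⇒ 2.* Take any array of means in $[-M,M]$. Every subsequence has a further subsequence along which the empirical laws converge. Along it, (1), (6) and Lemma 6(b) give consistency. This proves uniform consistency. ∎

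### Proof of Theorem 1(c)

Condition (1) is preserved by translating $S$, so take $a=0$. Since $S$ is heat-closed, it suffices to show that $\delta_0\in S$.

Write $G=(1-\eta)A+\eta B$, where $A$ is $G$ conditioned on $[-j,j]$ and $\eta=1-G([-j,j])$. Let $b$ and $v$ be the mean and variance of $A$, and put
$$F=(1-\eta)\delta_b+\eta B.$$
Then $F$ has mean zero and variance $\operatorname{Var}G-(1-\eta)v$. Given $\varepsilon>0$, fix $j$ so large that $\operatorname{Var}F\le\varepsilon$ and $\eta v^2\le\varepsilon^2$.

Let $t$ be large and $u=t-v$. Joint convexity of $K$ and data processing give
$$K(F_t\|G_u)\le K(N(b,t)\|A_u)+\eta\,\kappa(t,u).$$
We bound the first term by a standard moment expansion (compare [8]). For this computation, translate so that $b=0$. Jensen's inequality gives $A_u\ge e^{-v/(2u)}\phi_u$. The signed measure $\lambda=N(0,v)-A$ has vanishing moments of orders $0,1,2$. Using $K\le\chi^2$,
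$$K(N(0,t)\|A_u)\le e^{v/(2u)}\int\frac{\lambda_u^2}{\phi_u}
=e^{v/(2u)}\iint e^{xy/u}\lambda(dx)\lambda(dy)
=e^{v/(2u)}\sum_{r\ge3}\frac{(\int x^r\,d\lambda)^2}{r!\,u^r}.$$
The expansion converges absolutely for $u>v$, so this is $O(t^{-3})$.

By (3), $K(F_t\|G_u)<\varepsilon^2/t^2$ for large $t$. Take such a $t$ of the form $N^2$ with $N$ an integer. By (1), some $G'\in S$ satisfies $K(F_t\|G'_t)<\varepsilon^2/t^2$. For $|\omega|\le1/N$, Pinsker's inequality gives
$$|1-\widehat{G'}(\omega)|\le|1-\widehat F(\omega)|+e^{1/2}\|F_t-G'_t\|_1\le\frac{\varepsilon}{2t}+\frac{\sqrt{2e}\,\varepsilon}{t}\le\frac{3\varepsilon}{N^2}.$$
Since $1-\cos Nx\le N^2(1-\cos x)$, we get $1-\operatorname{Re}\widehat{G'}(\omega)\le3\varepsilon$ for $|\omega|\le1$. Integrating over $\omega\in[0,1]$,
$$\int\Big(1-\frac{\sin x}{x}\Big)G'(dx)\le3\varepsilon.$$
So $G'\to\delta_0$ weakly as $\varepsilon\to0$, and $\delta_0\in S$. ∎

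### Proof of Corollary 2

Suppose a heat-closed $S$ lies in a weakly closed, scale-invariant family $\mathcal F$. Take $G\in S$. The law $G_\tau$, rescaled by $\tau^{-1/2}$, lies in $\mathcal F$ and tends to $N(0,1)$ as $\tau\to\infty$. Hence $N(0,1)\in\mathcal F$.

(a) The family $\{\mathrm{Law}(a+\theta W):a\in\mathbb R,\ \theta\ge0\}$ is weakly closed by the convergence of types theorem. It does not contain $N(0,1)$, so $S$ is not heat-closed.

(b) Here $S=\{N(a,\theta^2):(a,\theta)\in\operatorname{supp}H\}$. Necessity is Theorem 1(c). For sufficiency, fix $a\in A$. The function $v\mapsto K(F_t\|N(a,v))$ is minimized at $v=\int(z-a)^2F_t(z)\,dz\ge t$. This minimizer has the form $G_t$ with $G\in S$, which gives (1).

(c) The family with $w\in[0,1]$ and $\theta\ge0$ is scale-invariant. It is also closed, since tightness forces $w\to0$ whenever $\theta\to\infty$. If $S$ were heat-closed, $W$ would therefore be centred normal. Take $G\in S$ with $0<w<1$ and $\theta>0$. Then $G_1$ is a mixture of two centred normals with different variances. It is atomless and not normal, so it lies outside the family, a contradiction. ∎

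## 5. Proof of Theorem 3

Call a sequence of random vectors $X\in\mathbb R^k$ *$u$-noisy* if $X$ has the law of $V+\sqrt u\,\xi$, where $V$ is independent of $\xi$ and $\sup_kE|V|^4<\infty$. A $u$-noisy sequence is $u'$-noisy for every $u'\le u$.

If the posterior is ball-consistent at $u$ and $X$ is $u$-noisy, then
$$\limsup_kE[\ell_s(X)-\ell_u(X)]\le\rho\kappa(u,s)\qquad(s>0).\tag{9}$$
Indeed, $k=k(n)$ takes every positive integer value, so Lemma 6(a) gives this bound uniformly over deterministic $V$ with $|V|\le M$. For random $V$, condition on $V$. By Lemma 5, the event $|V|>M$ contributes at most $C\,E[(1+|V|^2)\mathbf 1\{|V|>M\}]$. This tends to zero uniformly in $k$ as $M\to\infty$.

### Part (a)

Sufficiency of (2) is Lemma 6(b). Conversely, assume ball-consistency at every variance.

**The case $s<t$.** If $X$ is $t$-noisy, (9) applies at every $u\in[s,t]$. Sum over $N$ equal steps, use (3), and let $N\to\infty$. This gives
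$$\limsup_kE[\ell_s(X)-\ell_t(X)]\le0.\tag{10}$$

**The case $s>t$.** We join the data to a posterior draw by a Brownian bridge, in the spirit of the variational formula of Boué and Dupuis [3].

Take any sequence of means with $|\mu|\le M$. Given $Z$, draw $U$ from $\phi_s(Z-x)\Pi_k(dx)/m_s(Z)$. By Lemma 5, $\sup_kE|U|^4<\infty$. Fix $0<\delta<\min(t,s/3)$ and an integer $N$, and set
$$T=s-\delta,\qquad h=(T-\delta)/N,\qquad u=\delta(1-\delta/T)^2.$$
Let $X_0=Z+\sqrt\delta\,\xi$, with $\xi$ independent of $(Z,U)$. Run a Brownian bridge from $X_0$ at time $0$ to $U$ at time $T$. Let $X_j$ be its position at time $r=jh$, for $0\le j\le N$.

Given $(Z,U)$, the vector $X_j$ is Gaussian with mean $(1-r/T)Z+(r/T)U$ and covariance
$$\big[\delta(1-r/T)^2+r(1-r/T)\big]I.$$
The first summand is at least $u$ if $r\le\delta$. The second is at least $u$ if $\delta\le r\le T-\delta$. So every $X_j$ is $u$-noisy.

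Condition on $(Z,X_0)$ and write $x_0=X_0$. With respect to Lebesgue measure times $\Pi_k$, the vector $(X_1,\dots,X_N,U)$ has density
$$f=\frac{\phi_s(Z-x)}{m_s(Z)}\cdot\frac{\phi_\delta(x-x_N)\prod_{j=0}^{N-1}\phi_h(x_{j+1}-x_j)}{\phi_T(x-x_0)}.$$
Since $m_u*\phi_h=m_{u+h}$, another probability density is
$$g=\frac{\phi_\delta(x-x_N)}{m_\delta(x_N)}\prod_{j=0}^{N-1}\frac{\phi_h(x_{j+1}-x_j)\,m_u(x_{j+1})}{m_{u+h}(x_j)}.$$
The inequality $E\log(f/g)\ge0$ rearranges to
$$E\ell_s(Z)\le\frac1kE\log\frac{\phi_s(Z-U)}{\phi_T(X_0-U)}+E\ell_u(X_0)+\sum_{j=0}^{N-1}E(\ell_{u+h}-\ell_u)(X_j)+E(\ell_\delta-\ell_u)(X_N).$$
We bound the four terms, with constants independent of $k$, $N$ and $\delta$.

- Put $b=E|Z-U|^2\le C$. The first term equals $\frac12\log\frac Ts-\frac b{2s}+\frac{b+\delta}{2T}$, which is at most $C\delta$.
- The vector $X_0$ is $t$-noisy and $u<t$. By (10) and Lemma 5, $E\ell_u(X_0)\le E\ell_t(X_0)+o(1)\le E\ell_t(Z)+C\sqrt\delta+o(1)$.
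- By (9) and (3), the sum is at most $\rho T^2/(2u^2N)+o(1)$.
- By (9), the last term is at most $\rho\kappa(u,\delta)+o(1)$.

Let $k\to\infty$, then $N\to\infty$, then $\delta\to0$. Since $u/\delta\to1$, we have $\kappa(u,\delta)\to0$. This proves (2). ∎

### Part (b)

Let $F$ be $\Pi_k$ conditioned on $|\mu|\le R$. Put
$$c_k=-k^{-1}\log\Pi_k(|\mu|\le R)\le C_0,\qquad e_k(\tau)=k^{-1}K(F_{t+\tau}\|m_t).$$
Then $e_k(0)\le c_k$. A vector $X\sim F_{t+\tau+h}$ is $t$-noisy. By data processing and (9),
$$e_k(\tau+h)=k^{-1}K(F_{t+\tau+h}\|m_{t+h})+E(\ell_{t+h}-\ell_t)(X)\le e_k(\tau)+\frac{\rho h^2}{2t^2}+o(1).$$
Subdividing as in (8) gives $e_k(\tau)\le c_k+o(1)$ for each fixed $\tau$.

Let $\mathcal E$ be the event in the theorem, and let
$$B=\{z:\#\{i:|z_i|>L+L'\}\ge3k/4\}.$$
If $\mu\notin\mathcal E$ and $\mu+\sqrt t\,\xi\in B$, then at least $k/4$ of the numbers $\sqrt t\,|\xi_i|$ exceed $L'$. For large $L'$, therefore,
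$$m_t(B)\le\Pi_k(\mathcal E)+2^kP(\sqrt t\,|\xi_1|>L')^{k/4}\le\Pi_k(\mathcal E)+e^{-(C_0+1)k}.$$

Choose $\tau$ so large that every normal law of variance $t+\tau$ gives mass at most $1/8$ to $[-L-L',L+L']$. Conditioning on the mean and using Chebyshev's inequality shows that $F_{t+\tau}(B)\to1$. Data processing for the indicator of $B$ gives
$$ke_k(\tau)\ge F_{t+\tau}(B)\log\frac1{m_t(B)}-\log2.$$
Hence $m_t(B)\ge e^{-k(c_k+o(1))}$. Since $c_k\le C_0$, the two bounds on $m_t(B)$ prove the claim. ∎

## 6. Proof of Theorem 4

Apply Lemma 5 in dimension one, and put
$$v_s(z)=\langle(z-x)^2\rangle=s+s^2\frac{\nu_s''(z)}{\nu_s(z)},\qquad V_s(a)=E\,v_s(a+\sqrt t\,\xi).$$

**A criterion for negligibility.** The derivative $\partial_sv_s(z)$ is the variance of $(z-x)^2$ under $\langle\cdot\rangle$, divided by $2s^2$. So $v_s$ is nondecreasing in $s$. By (4) and (5),
$$2ks^2L_n'(s)=\|Y\|^2+\sum_iv_s(Z_i)-ns.$$
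Consequently, when $\mu_i\equiv a$,
$$s_1<s_2<\alpha t+(1-\alpha)V_{s_1}(a)\quad\Longrightarrow\quad[s_1,s_2]\text{ is negligible.}\tag{11}$$
To see this, choose $s_3>s_2$ still below $\alpha t+(1-\alpha)V_{s_1}(a)$. Monotonicity and the law of large numbers give $L_n'\ge c>0$ on $[s_1,s_3]$ with high probability. Now compare the posterior masses of $[s_1,s_2]$ and $[(s_2+s_3)/2,s_3]$.

**A lower bound for $V_s$.** We claim that for all $s>0$,
$$\sup_aV_s(a)\ge s+\frac2\pi\,sQ^2e^{-5t/(4s)}.\tag{12}$$
Let $g=\log\nu_s$. By Lemma 5, $g$, $g'$ and $g''$ have at most quadratic growth. Put $U(a)=\exp Eg(a+\sqrt t\,\xi)$. Jensen's inequality gives $0<U\le\nu_{s+t}$, so $\int U\le1$. Moreover,
$$\frac{U''(a)}{U(a)}=Eg''+(Eg')^2\le E[g''+g'^2]=\frac{V_s(a)-s}{s^2}.$$

Suppose $\sup_aV_s(a)\le s+s^2\lambda^2$ for some $\lambda>0$. Then $U''\le\lambda^2U$. Variation of constants gives, for all real $x$,
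$$0<U(a+x)\le U(a)\cosh\lambda x+\lambda^{-1}U'(a)\sinh\lambda x.$$
Letting $x\to\pm\infty$ shows that $|U'|\le\lambda U$ everywhere. Thus $U(a+x)\ge U(a)e^{-\lambda|x|}$. Integrating in $x$ gives $\lambda\ge2U(a)$ for every $a$. It follows that
$$\sup_aV_s(a)\ge s+4s^2(\sup U)^2.$$

Finally, let $I$ be an interval of length $\sqrt t$ with midpoint $a$ and $\nu(I)>0$. For $x\in I$ we have $E(a+\sqrt t\,\xi-x)^2\le5t/4$. Restricting $\nu$ to $I$ and using Jensen's inequality gives
$$U(a)\ge\nu(I)(2\pi s)^{-1/2}e^{-5t/(8s)}.$$
Taking the supremum over $I$ proves (12).

**Part (a).** The function $V_t$ is a Gaussian convolution of a function of quadratic growth, so it is real-analytic. By (12) it is not identically $t$. Hence $\{a:V_t(a)=t\}$ has no accumulation point.

For $a$ outside this set, $d_n(s)=E[\log\nu_s(Z_1)-\log\nu_t(Z_1)]$ does not depend on $n$. Its derivative at $s=t$ is $(V_t(a)-t)/(2t^2)\ne0$. By (3), it exceeds $\rho\kappa(t,s)$ for some $s$ near $t$. Lemma 6(a) applies.

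**Part (b).** Let $\varepsilon=(1-\alpha)Q^2/20$ and $s_1=(1-\varepsilon)t\ge0.95\,t$. We have $(2/\pi)(0.95)e^{-5/3.8}>0.16$. So (12) gives an $a$ with $V_{s_1}(a)\ge s_1+0.15\,tQ^2$. Then
$$\alpha t+(1-\alpha)V_{s_1}(a)\ge s_1+3\varepsilon t>(1+\varepsilon)t,$$
and (11) applies.

**Part (c).** Take $a=A\sqrt t$ with $(1-\alpha)A^2=B$. As $t\to\infty$, the law $\nu$ rescaled by $t^{-1/2}$ tends weakly to $\delta_0$. Hence $v_{t/B}(z\sqrt t)/t\to z^2$ for every $z$. Fatou's lemma gives $\liminf_{t\to\infty} V_{t/B}(a)/t\ge A^2+1$. For large $t$, apply (11) with $s_1=t/B$ and $s_2=Bt$.

**Part (d).** Let $\beta=\rho/2$, and let $f$ be the density proportional to $(1+x^2)^{-(1+\beta)/2}$. Let $\nu$ have density $f(x/b)/b$, where $\eta=t/b^2\le1$. Then
$$f(1)\sqrt\eta\le Q\le f(0)\sqrt\eta.$$
All constants below depend only on $\alpha$.

Since $|f''|\le Cf$, the heat equation gives $|\partial_r\log f_r|\le C$. In particular $f_r\ge e^{-C}f$ for $r\le1$. We also have
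$$f_r(z)\le C(1+r)^{\beta/2}f(z).$$
For $|z|\le1$ this follows from $f_r\le f(0)$. For $|z|>1$ it follows from $f_r(z)\le f(z/2)+\phi_r(z/2)$ and $\phi_r(z/2)\le Cr^{\beta/2}|z|^{-1-\beta}$.

Now $\nu_s(z)=b^{-1}f_{s/b^2}(z/b)$. So, with $y=s/t$, uniformly on $\mathbb R^k$,
$$|\ell_s-\ell_t|\le C\eta|y-1|,\qquad \ell_s-\ell_t\le C+\tfrac\beta2\log(1+y).$$
Insert these bounds into (5). Because $\beta<\rho$, there is $B=B(\alpha)$ such that, with high probability, $L_n\le-1$ for all $y\notin[1/B,B]$. Uniformly for $y\in[1/B,B]$,
$$|L_n(s)+\rho\kappa(t,s)|\le C\eta|y-1|+o_P(1),\qquad\kappa(t,s)\ge c(y-1)^2.$$
Hence there is a constant $C'$, and a number $\delta>0$ depending on $\eta$, such that with high probability $L_n\le-2\delta$ wherever $|y-1|>C'\eta$, while $L_n\ge-\delta$ on a fixed neighbourhood of $t$. So $\{s:|s/t-1|>C'\eta\}$ is negligible, whatever the means. Finally $\eta\le Q^2/f(1)^2$, and $Q\to0$ as $b\to\infty$. ∎
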